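\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{con}[thm]{Conjecture}
\newcommand{\SG}{\mathcal S}
\newcommand{\occ}{\operatorname{occ}}
\newcommand{\E}{\mathbb E}
\newcommand{\lU}{\mathsf U}
\newcommand{\lL}{\mathsf L}
\newcommand{\lM}{\mathsf M}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A growing number of occurrences]{Permutations with a prescribed, growing number of occurrences of a pattern of length 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $s_n(\tau,r)$ count the permutations of length $n$ with exactly $r$ occurrences of a pattern $\tau$ of length 3. Exact formulas are known for small fixed $r$. Here $r$ grows with $n$. For $\tau=321$ we prove an asymptotic formula with relative error $O(1/n)$, uniformly for $0\le r\le An$, where $A$ is arbitrary. For every $\tau$ and the whole range $n\ll r\ll n^3$ we prove that $s_n(\tau,r)^{1/n}\sim\kappa_\tau\sqrt{r/n}$, and we identify $\kappa_\tau$ as the value of a one-dimensional convex variational problem. The proofs use a lattice path decomposition and a sharp inequality between entropy and pattern density.
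\end{abstract}

\maketitle

\section{Introduction}

\subsection{Patterns in permutations}
An \emph{occurrence} of $\tau\in\SG_3$ in a permutation $\rho=(\rho_1,\dots,\rho_n)\in\SG_n$ is a subword of length 3 whose entries are ordered like those of $\tau$. We write $\occ(\rho)$ for the number of occurrences, and put
\[
s_n(\tau,r)=\#\{\rho\in\SG_n:\occ(\rho)=r\},\qquad
Z_n(q)=\sum_{\rho\in\SG_n}q^{\occ(\rho)} .
\]
By symmetry, only the patterns $321=(3,2,1)$ and $312=(3,1,2)$ need to be studied.

Most work on these numbers keeps $r$ fixed \cite{bona,burstein,callan,fulmek,mv,naz,noonan,nz,waite}. At the other extreme, when $r$ is of order $n^3$ and is prescribed only approximately, Kenyon, Kr\'al', Radin and Winkler \cite{kkrw} express the exponential rate as a maximal entropy, using a large deviation principle of Trashorras \cite{tras}. This paper treats the range from $r=0$ up to $r=o(n^3)$.

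\subsection{Outline of this paper}
Section~\ref{results} recalls the known formulas and states our two theorems. Section~\ref{proofs} contains the proofs.

For $r=O(n)$ and $\tau=321$, we split a permutation into clusters, which carry the occurrences, and gaps, which are counted by lattice paths. Joining exceptional pieces by Dyck-like paths is the strategy of Fulmek \cite{fulmek} for $r\le2$. The new difficulty is to control clusters of all sizes at once. The resulting singularity resembles that of the wetting models in \cite{fisher}.

For $n\ll r\ll n^3$, we replace a permutation by a density on a square, as in \cite{kkrw}. The main step is a change of variables which reduces the resulting two-dimensional optimization problem to a convex problem in one dimension.

\subsection{Graphical conventions}
We draw $\rho_i$ as a \emph{dot} in the unit cell of $[0,n]^2$ with upper right corner $(i,\rho_i)$. The lattice points of the square are called \emph{nodes}. A dot or a node has \emph{type} $(a,b)$ if $a$ dots lie to its northwest (NW) and $b$ dots lie to its southeast (SE). The node $(i,j)$ satisfies $a-b=i-j$, and a dot has the same type as the SW and NE corners of its cell. A permutation is determined by the sequence of the numbers $a$ of its dots, and also by the sequence of the numbers $b$. For $\tau=321$ we have
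\begin{equation}\label{eq:ab}
\occ(\rho)=\sum_{\text{dots}}ab .
\end{equation}

The \emph{direct sum} of two permutations places the second to the NE of the first. For both patterns, $\occ$ is additive under direct sums. A permutation is \emph{indecomposable} if it is not a nontrivial direct sum. Equivalently, only the nodes $(0,0)$ and $(n,n)$ have type $(0,0)$. Equivalently again, the graph whose edges are the inversions is connected.

\section{Results and conjectures}\label{results}

\subsection{Formulas for a fixed number of occurrences}
For both patterns, $s_n(\tau,0)$ is the Catalan number $C_n$. Noonan \cite{noonan} proved that $s_n(321,1)=\frac3n\binom{2n}{n-3}$. Fulmek \cite{fulmek} proved the formula
\begin{equation}\label{eq:fulmek}
s_n(321,2)=\frac{59n^2+117n+100}{2n(2n-1)(n+5)}\binom{2n}{n-4},
\end{equation}
which Noonan and Zeilberger \cite{nz} had conjectured. Callan \cite{callan} settled $r=3,4$, and Nakamura and Zeilberger \cite{naz} conjectured formulas for $5\le r\le7$. Waite \cite{waite} showed that $s_n(321,r)$ has the order of magnitude of $C_n$ for each fixed $r$. For the pattern $312$ and fixed $r$, see B\'ona \cite{bona} and Mansour and Vainshtein \cite{mv}.

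\subsection{A formula for at most linearly many occurrences}

\begin{thm}\label{thm:linear}
There are real-analytic functions $\phi$ and $K$ on $[0,\infty)$, and positive numbers $k_0,k_1,\dots$, such that for every $A>0$, as $n\to\infty$,
\begin{equation}\label{eq:linear}
s_n(321,r)=k_r\,K(r/n)\,n^{-3/2}e^{n\phi(r/n)}\bigl(1+O(1/n)\bigr)
\end{equation}
uniformly for $0\le r\le An$. Here $K>0$, $\phi(0)=\log4$, $\phi'>0$ and $\phi''<0$, and $k_r-r$ converges exponentially fast to a finite limit.
\end{thm}

The function $\phi$ is given by \eqref{eq:phi} below. Expanding it at $0$ shows how the formulas for fixed $r$ depend on $r$, and where their asymptotics stop being valid.

\begin{cor}
The limit $\gamma_r=\lim_{n}s_n(321,r)/C_n$ exists for every $r$. There are constants $\gamma>0$ and $\mu=e^{\phi'(0)}>1$ with $\gamma_r\sim\gamma r\mu^r$. For $r=o(n^{2/3})$,
\[
s_n(321,r)\sim\gamma_r\,C_n\exp\Bigl(-|\phi''(0)|\,\frac{r^2}{2n}\Bigr).
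\]
\end{cor}

The formulas above give $\gamma_0=1$, $\gamma_1=3$ and $\gamma_2=59/4$.

\subsection{A formula for superlinearly many occurrences}
A theorem of Fishelson and Gunby \cite{fg}, which covers patterns of any length, implies $s_n(\tau,r)\le(C\sqrt{r/n})^n$ for $r\ge n$ and some constant $C$. We determine the asymptotically exact constant. Put $\omega_{321}(u,v)=v-u$ and $\omega_{312}(u,v)=1-v$. For $g>0$ on $(0,1)$ with $\log g$ integrable, let
\[
\mathcal E_\tau(g)=\iint_{0<u<v<1}\omega_\tau(u,v)\,\frac{1-v}{v}\,g(u)g(v)\,du\,dv .
\]
This functional is convex in $\log g$. Define
\begin{equation}\label{eq:kappa}
\kappa_\tau=\sup\Bigl\{\exp\int_0^1\log g\ :\ \mathcal E_\tau(g)\le1\Bigr\}.
\end{equation}

\begin{thm}\label{thm:super}
Let $\tau\in\{321,312\}$. Then $0<\kappa_\tau<\infty$. If $r/n\to\infty$ and $r/n^3\to0$, then
\[
s_n(\tau,r)=\Bigl((\kappa_\tau+o(1))\sqrt{r/n}\Bigr)^{n}.
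\]
\end{thm}

\begin{cor}\label{cor:all}
\textup{(a)} We have $e^{\phi(\alpha)}\sim\kappa_{321}\sqrt\alpha$ as $\alpha\to\infty$. Hence $s_n(321,r)=e^{n\phi(r/n)+o(n)}$ for all $r=o(n^3)$.

\textup{(b)} We have $\kappa_{312}<4.53$ and $\kappa_{321}>4.56$. Hence $s_n(321,r)/s_n(312,r)$ grows exponentially in $n$ throughout the range of Theorem~\ref{thm:super}.
\end{cor}

For $r=1,2$, by contrast, the ratio in (b) tends to $0$; see the formulas in \cite{fulmek}.

\subsection{A further conjecture}
We have no closed forms for $\phi$, $K$ or $\kappa_\tau$. Moreover, Theorem~\ref{thm:super} determines $s_n(\tau,r)$ only up to a factor $e^{o(n)}$. We have not been able to prove the following refinement.

\begin{con}
Formula \eqref{eq:linear}, with $o(1)$ in place of $O(1/n)$, holds for $r=o(n^2)$.
\end{con}

\section{The proofs}\label{proofs}

In Sections~\ref{sec:dec}--\ref{sec:lin} the pattern is $321$. Give a permutation of length $n$ the weight $x^nq^{\occ}$, and let $I(x,q)$ be the total weight of the nonempty indecomposable permutations. Then
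\begin{equation}\label{eq:F}
\sum_{r\ge0}F_r(x)q^r=\frac1{1-I(x,q)},\qquad\text{where } F_r(x)=\sum_{n\ge0}s_n(321,r)x^n .
\end{equation}
We write $z=\sqrt{1-4x}$, and $c=2/(1+z)$ for the Catalan generating function. Note that $I(x,0)=(1-z)/2$.

\subsection{Clusters and gaps}\label{sec:dec}
Let $\rho$ be indecomposable of length $n\ge2$, so that no dot has type $(0,0)$. Label a dot $\lU$ if $a=0$, label it $\lL$ if $b=0$, and label it $\lM$ otherwise. Each row and column inherits the label of its dot. The $\lU$-dots form an increasing sequence, and so do the $\lL$-dots. Thus $\rho$ is determined by its column word, its row word and the pattern of its $\lM$-dots.

\begin{obs}\label{obs:uv}
Consider any labelling of a permutation in which the $\lU$-dots increase and the $\lL$-dots increase. At the node $(i,j)$, put
\begin{align*}
u&=\#\{\lU\text{-columns}\le i\}-\#\{\lU\text{-rows}\le j\},\\
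v&=\#\{\lL\text{-rows}\le j\}-\#\{\lL\text{-columns}\le i\}.
\end{align*}
An increasing sequence cannot have dots both NW and SE of a node. So the $\lU$-dots contribute $(u^+,u^-)$ to the type of the node, and the $\lL$-dots contribute $(v^-,v^+)$. A $\lU$-column and a $\lU$-row meet in a dot exactly when $u=0$ at the SW corner of their common cell. The same holds for $\lL$ and $v$.
\end{obs}

Split the pattern of the $\lM$-dots of $\rho$ into its $k\ge0$ indecomposable components, and draw the bounding box of the cells of each. Add $k+1$ rectangles, possibly of width or height zero, to obtain a chain of rectangles joined corner to corner from the node $(1,1)$ to the node $(n-1,n-1)$. Call their SW and NE corners \emph{junctions}. The first and last junctions have type $\iota=(1,1)$.

Every junction has dots both to its NW and to its SE. For the SW corner of a box, take a dot NW of its leftmost $\lM$-dot and a dot SE of its lowest $\lM$-dot; the NE corner is symmetric. No $\lM$-dot lies NW or SE of a junction. Hence the dots to its NW are $\lU$-dots, those to its SE are $\lL$-dots, and its type is $(u,v)$ with $u,v\ge1$.

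The \emph{record} of a rectangle of the chain consists of the types of its two junctions, its column and row words, and the pattern of its $\lM$-dots. By Observation~\ref{obs:uv}, the record determines the dots inside the rectangle and the types of all its nodes. Its \emph{length} $N$ is the number of its columns plus the number of its rows.

\begin{dfn}
A \emph{cluster} is a record which occurs for a bounding box in some indecomposable permutation. Its \emph{cost} is the sum of $ab$ over its $\lM$-dots.

Let $\sigma=(a,b)$ and $\sigma'=(a',b')$ have positive entries. A \emph{gap} from $\sigma$ to $\sigma'$ is a pair of column and row words in $\lU,\lL$ such that $(u,v)$, started at $\sigma$ in the SW corner, equals $\sigma'$ in the NE corner and is different from $(0,0)$ at every node of the rectangle.
\end{dfn}

Draw the column word of a gap as a lattice path from $(a,0)$ and the row word as a path from $(0,b)$, with $\lU$ an east step and $\lL$ a north step. Then $(u,-v)$ is the difference between a vertex of the first path and a vertex of the second. The condition on a gap therefore says that the paths are disjoint. We shall use the following planarity fact:
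\begin{quote}
$(*)$ Two such paths meet if some vertex of the first lies weakly NW of some vertex of the second.
\end{quote}

\begin{lem}\label{lem:glue}
Taking records is a bijection from the indecomposable permutations of length at least $2$ to the sequences gap, cluster, gap, \dots, gap which lead from $\iota$ to $\iota$ with matching types. The lengths add up to $2(n-2)$ and the costs add up to $\occ(\rho)$.
\end{lem}

\begin{proof}
The added rectangles yield gaps, since $(u,v)=(0,0)$ would give a node of type $(0,0)$. The map is injective, and the last assertion follows from the construction and \eqref{eq:ab}.

Given a sequence, concatenate its words. Enclose the column word in $\lU\cdots\lL$ and the row word in $\lL\cdots\lU$. Since the types match, the two words have the same letter counts. So they define a labelled permutation whose $\lU$-dots increase, whose $\lL$-dots increase, and whose $\lM$-dots form the direct sum of the given patterns. By Observation~\ref{obs:uv}, each junction has the prescribed type, with only $\lU$-dots to its NW and only $\lL$-dots to its SE. We must check that the permutation is indecomposable and that the labels are the true ones.

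A node weakly NW or SE of a junction does not have type $(0,0)$, because the junction has dots on both sides. Every other node, except $(0,0)$ and $(n,n)$, lies in a rectangle of the chain. In a gap it has $(u,v)\ne(0,0)$. In a cluster it has the same type as in the permutation from which the cluster came. This proves indecomposability.

The dots NW of a junction form an increasing sequence, so they have $a=0$ and are correctly labelled. The dots SE of a junction are treated in the same way. All other dots lie in rectangles of the chain, and those in clusters have their original types. A $\lU$-dot in a gap has $u=0$, hence $v>0$ by $(*)$, and so has type $(0,v)$. The argument for an $\lL$-dot is symmetric.
\end{proof}

For a type $\sigma=(a,b)$ write $h=a+b$ and $d=a-b$, and likewise $h',d'$ for $\sigma'$. Let $W_N(h,h')$ count the walks from $h$ to $h'$ with $N$ steps $\pm1$ which stay positive.

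\begin{lem}\label{lem:gaps}
The number of gaps of length $N$ from $\sigma$ to $\sigma'$ is $W_N(h,h')$ if $N\ge|d-d'|$, and is $0$ otherwise.
\end{lem}

\begin{proof}
The gap must have $p=(N+d'-d)/2$ columns and $N-p$ rows. We may assume that these are nonnegative integers. The condition at the NE corner says that the east steps of the first path and the north steps of the second number $(N-h+h')/2$ in total. There are $\binom N{(N-h+h')/2}$ such pairs of paths.

If the paths meet, exchange their tails at the first common vertex, as in \cite{gv}. The new paths have lengths $p-d'$ and $p+d$, and the same total is now $p-a'-b=(N-h-h')/2$. Both lengths are positive whenever this total is nonnegative. All pairs of this kind meet, by $(*)$. So the number of gaps is
\[
\binom N{(N-h+h')/2}-\binom N{(N-h-h')/2},
\]
which is $W_N(h,h')$ by the reflection principle.
\end{proof}

Let $y^2=x$. Define matrices $G$ and $V$, indexed by types with positive entries, as follows: $G_{\sigma\sigma'}$ is the sum of $y^N$ over gaps from $\sigma$ to $\sigma'$, and $V_{\sigma\sigma'}$ is the sum of $y^Nq^{\mathrm{cost}}$ over clusters from $\sigma$ to $\sigma'$. Lemma~\ref{lem:glue} gives
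\begin{equation}\label{eq:transfer}
I(x,q)=x+x^2\sum_{k\ge0}\bigl((GV)^kG\bigr)_{\iota\iota}.
\end{equation}
Classifying walks by their lowest point, as in \cite{fulmek}, we get
\begin{equation}\label{eq:G}
G_{\sigma\sigma'}=c\sum_{j=0}^{\min(h,h')-1}(yc)^{|h-h'|+2j}-\sum_{N<|d-d'|}W_N(h,h')\,y^N .
\end{equation}
Since $|d|\le h-2$, the second sum vanishes if $\sigma$ or $\sigma'$ is $\iota$. In particular,
\begin{equation}\label{eq:Ghalf}
G_{\sigma\sigma'}\le2\min(h,h')\quad\text{and}\quad G_{\sigma\iota}=G_{\iota\sigma}=4\qquad\text{at }y=\tfrac12 .
\end{equation}

\begin{rem}
The clusters of cost at most $2$ are single dots of type $(1,1)$, $(2,1)$ or $(1,2)$. Thus $I=xc+x^3c^4q+3x^4c^6q^2+\cdots$, which gives $F_1=x^3c^6$ and $F_2=3x^4c^8+x^6c^{11}$. These agree with Noonan's formula and with \eqref{eq:fulmek}.
\end{rem}

\subsection{The generating function of indecomposable permutations}

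\begin{lem}\label{lem:crude}
For $0<q<1$ we have $Z_n(q)\le(4/(1-q))^n$.
\end{lem}

\begin{proof}
There are at most $4^n$ choices for the rows and columns of the dots with $a\le b$. Encode the pattern of these dots by their numbers $a$, and the pattern of the remaining dots by their numbers $b$, both computed within the respective pattern. The code of a dot is at most its contribution to \eqref{eq:ab}. Now sum over all codes.
\end{proof}

The next lemma says that an indecomposable permutation rarely has many places where it almost decomposes. The way of cutting, with the crossing dots kept on both sides, is taken from \cite{callan,burstein,waite}.

\begin{lem}\label{lem:cut}
Let $0<x,q<1$ with $I(x,q)\le1$, and let $D$ be a positive integer. There is $\eta>0$ such that the indecomposable permutations having at least $\ell$ dots with $1\le ab\le D$ have total weight $O(e^{-\eta\ell})$.
\end{lem}

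\begin{proof}
Call such dots \emph{light}, and let $\ell(\rho)$ be their number. If column $i$ contains a light dot, then the node $(i,i)$ has type $(t,t)$ with $1\le t\le\max(a,b)\le D$. Choose $k\ge1$ light dots. Let $\nu_1,\dots,\nu_k$ be the corresponding diagonal nodes in increasing order, with types $(t_j,t_j)$, and put $\nu_0=(0,0)$ and $\nu_{k+1}=(n,n)$. For $0\le j\le k$, let $\pi_j$ be the pattern of the dots which are neither SW of $\nu_j$ nor NE of $\nu_{j+1}$.

Each dot belongs to a nonempty interval of these pieces. The dots shared by $\pi_{j-1}$ and $\pi_j$ are the $2t_j$ dots NW or SE of $\nu_j$. So the pieces have total length at most $n+2Dk$, and at most $\occ(\rho)+8D^3k$ occurrences in total.

The $\pi_j$ and $t_j$ determine $\rho$ and the chosen dots, by successive gluing. Indeed, the dots shared at $\nu_j$ occupy the top $t_j$ rows and last $t_j$ columns of the union of $\pi_0,\dots,\pi_{j-1}$, and the first $t_j$ columns and bottom $t_j$ rows of $\pi_j$. All other dots of that union are SW of all other dots of $\pi_j$.

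An unshared dot has all its inversions inside its piece. As the inversion graph of $\rho$ is connected, every indecomposable component of a piece contains a shared dot. So a piece has at most $4D$ components, and the possible pieces have total weight at most $\sum_{i=1}^{4D}I^i\le4D$. Therefore
\[
\sum_{\rho\text{ indecomposable}}x^{|\rho|}q^{\occ(\rho)}\binom{\ell(\rho)}k\le\bigl(Dx^{-2D}q^{-8D^3}\bigr)^k(4D)^{k+1}.
\]
Multiply by $\eps^k$ for a small $\eps>0$ and sum over $k$. This shows that the weights remain summable after multiplication by $(1+\eps)^{\ell(\rho)}$.
\end{proof}

For $0<x\le1/4$ let $q_*(x)=\sup\{q\ge0:I(x,q)\le1\}$, and put $q_c=q_*(1/4)$. Since $I(x,1)=\infty$, monotone convergence gives $q_c\le q_*(x)<1$ and $I(x,q_*(x))\le1$. Let $v_r$ be the sum of $2^{-N}$ over all clusters of cost $r$.

\begin{lem}\label{lem:clusters}
A cluster of cost $r$ has $h,h'\le3r$ and $N\le6r$. Moreover, $q_c>0$ and $\limsup v_r^{1/r}<1/q_c$.
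\end{lem}

\begin{proof}
Consider a dot in a row or column of the box, or NW or SE of one of its two junctions. It is neither SW of all the $\lM$-dots of the cluster nor NE of all of them. Since these form an indecomposable pattern, the dot is one of them or forms an inversion with one of them. There are at most $\sum(1+a+b)\le3r$ such dots, which proves the first assertion.

Consider the clusters of cost $r$ with $m$ dots labelled $\lM$; necessarily $m\le r$. Their $\lM$-pattern has at most $r$ occurrences. Choosing types, dimensions, words and pattern, we see that for any $0<p<1$ they contribute to $v_r$ at most
\begin{equation}\label{eq:vrm}
O(r^6)\binom{3r}m^2p^{-r}Z_m(p).
\end{equation}
By Lemma~\ref{lem:crude}, $v_r$ grows at most exponentially. By \eqref{eq:transfer} and \eqref{eq:Ghalf},
\[
I(\tfrac14,q)\le\tfrac14+\tfrac14\sum_{k\ge0}\Bigl(\sum_{r\ge1}6r\,v_rq^r\Bigr)^k,
\]
which tends to $1/2$ as $q\to0$. Hence $q_c>0$.

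Take $p=\sqrt{q_c}$ in \eqref{eq:vrm}. For small $\eps$, the clusters with $m\le\eps r$ then make an exponentially small contribution to $v_rq_c^r$. A cluster with $m>\eps r$ has at least $\eps r/2$ dots with $1\le ab\le2/\eps$. By \eqref{eq:Ghalf}, the indecomposable permutations having it as their only cluster have total weight $\frac1{16}\cdot4\cdot2^{-N}q_c^r\cdot4=2^{-N}q_c^r$ at $(1/4,q_c)$. Lemma~\ref{lem:cut} shows that the contribution of these clusters is exponentially small too.
\end{proof}

Let $\Omega=\{z:\operatorname{Re}z\ge0,\ |1-z^2|\le1\}$ be the image of the disc $|x|\le1/4$ in the $z$-plane.

\begin{lem}\label{lem:analytic}
\textup{(a)} For $0<x<1/4$, the series $I$ converges near $(x,q_*(x))$.

\textup{(b)} The series $I(1/4,q)$ converges for some $q>q_c$. As a function of $(z,q)$, $I$ extends analytically to a neighbourhood of $\Omega\times\{|q|\le q_c\}$.

Consequently $I(x,q_*(x))=1$ for $0<x\le1/4$.
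\end{lem}

\begin{proof}
(a) Put $q=q_*(x)$. It suffices to show that the indecomposable permutations of length $n$ with $r$ occurrences and $m$ dots labelled $\lM$ have total weight exponentially small in $n+r$.

This weight is at most $q^{r/2}Z_n(\sqrt q)$, which settles the case $r\ge Bn$ for a large constant $B$. It is also at most $(4x)^n\binom nm^2Z_m(q)$, which settles the case $r<Bn$, $m\le\eps n$ for a small $\eps$. In the remaining case at least $\eps n/2$ dots have $1\le ab\le2B/\eps$, and Lemma~\ref{lem:cut} applies.

(b) We use the submultiplicative norm $\|X\|=\sum|X_{\sigma\sigma'}|$. Let $\Lambda$ be the diagonal matrix with entries $e^{2\eps h}$. By Lemma~\ref{lem:clusters}, if $\eps$ is small, then the series for $\Lambda V\Lambda$ converges in norm, uniformly for $|2y|\le e^\eps$ and $|q|\le q_ce^\eps$.

Since $(yc)^2=(1-z)/(1+z)$, we have $|yc|\le e^\eps$ and $|2y|\le e^\eps$ near $\Omega$. There \eqref{eq:G} gives $G_{\sigma\sigma'}=O((h+h')e^{\eps(h+h')})$. So the entries of $\Lambda^{-1}G\Lambda^{-1}$ are uniformly summable as well. Put $T=\Lambda^{-1}GV\Lambda$.

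At $y=1/2$, $q=q_c$, the terms $t_k=((GV)^kG)_{\iota\iota}$ of \eqref{eq:transfer} tend to $0$, because $I\le1$. By \eqref{eq:Ghalf} we have $G_{\sigma\sigma'}\le hG_{\iota\sigma'}$ and $G_{\sigma\sigma'}\le h'G_{\sigma\iota}$. Hence $((GV)^kG)_{\sigma\sigma'}\le hh't_k$ for $k\ge1$, and $\|T^{k+1}\|=O(t_k)$.

So some power of $T$ has norm less than $1$ at this point. By positivity of the coefficients, the same holds on $\Omega\times\{|q|\le q_c\}$, and by continuity it holds in a neighbourhood. There \eqref{eq:transfer} converges locally uniformly. Its terms do not depend on the sign of $y$, and are analytic in $(z,q)$. This proves (b).

The last assertion follows from the continuity of $I(x,\cdot)$ at $q_*(x)$.
\end{proof}

\subsection{The case of at most linearly many occurrences}\label{sec:lin}
We prove Theorem~\ref{thm:linear}. For $0\le z<1$ put $x(z)=(1-z^2)/4$ and $Q(z)=q_*(x(z))$. By Lemma~\ref{lem:analytic} and the implicit function theorem, $Q$ is analytic on $[0,1)$, and $Q'>0$ for $z>0$. We also have $Q'(0)>0$, because
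\[
I(\tfrac14,q_c)-I(x(z),q_c)\ge I(\tfrac14,0)-I(x(z),0)=z/2 .
\]

\subsubsection{The saddle point}
Put
\[
\hat\alpha(z)=-\frac{d\log x}{d\log Q}=\frac{2z\,Q(z)}{(1-z^2)\,Q'(z)} .
\]
Then $\hat\alpha(0)=0$ and $\hat\alpha'(0)>0$. For $z>0$, the weights of the indecomposable permutations at $(x(z),Q(z))$ form a probability distribution. Differentiating $I=1$ twice gives
\[
\frac{d\hat\alpha}{d\log Q}=\frac{\E\bigl(\occ(\rho)-\hat\alpha|\rho|\bigr)^2}{\E|\rho|}.
\]
This is positive, as both $\rho=1$ and $\rho=321$ have positive weight. As $z\to1$, $\log Q$ stays bounded and $\log x\to-\infty$, so $\hat\alpha$ is unbounded. Thus $\hat\alpha$ has an analytic inverse $\alpha\mapsto z_\alpha$ on $[0,\infty)$. Define
\begin{equation}\label{eq:phi}
\Phi(z,\alpha)=-\log x(z)-\alpha\log Q(z),\qquad\phi(\alpha)=\min_{0\le z<1}\Phi(z,\alpha).
\end{equation}
Since $\Phi_z=(\hat\alpha(z)-\alpha)Q'/Q$, the minimum is attained at $z_\alpha$, where $\Phi_z=0$ and $\Phi_{zz}>0$. We get $\phi(0)=\log4$, $\phi'(\alpha)=-\log Q(z_\alpha)>0$ and $\phi''<0$.

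From now on $\alpha=r/n$. By compactness, it suffices to prove \eqref{eq:linear} for $\alpha$ in some neighbourhood of each $\alpha_0\ge0$. Let $x_0=x(z_{\alpha_0})$ and $q_0=Q(z_{\alpha_0})$. The series $I$ has nonnegative coefficients and contains the monomials $x$ and $x^3q$. So $(x_0,q_0)$ is the only zero of $1-I$ with $|x|\le x_0$ and $|q|\le q_0$. Applying the residue theorem in $q$ to \eqref{eq:F}, we find $q_1>q_0$ such that, for $z$ in a disc about $z_{\alpha_0}$,
\begin{equation}\label{eq:residue}
F_r(x(z))=R(z)Q(z)^{-r}+E_r(z),\qquad E_r(z)=O(q_1^{-r}).
\end{equation}
Here $E_r$ is analytic, and $R=1/(qI_q)$, evaluated at $(x(z),Q(z))$, is positive on $[0,1)$.

We insert this in Cauchy's formula for the coefficient of $x^n$. On a short path crossing the real axis vertically upwards at $z_\alpha$, the saddle point expansion \cite[Chapter VIII]{fs} gives, uniformly in $\alpha$,
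\begin{equation}\label{eq:saddle}
\frac1{2\pi i}\int\frac{2zR(z)}{1-z^2}\,e^{n\Phi(z,\alpha)}\,dz
=\frac{e^{n\phi(\alpha)}}{\sqrt n}\Bigl(b_0(\alpha)+\frac{b_1(\alpha)}n+O(n^{-2})\Bigr).
\end{equation}
The functions $b_0,b_1$ are analytic, and $b_0$ is the value of $2zR/\bigl((1-z^2)\sqrt{2\pi\Phi_{zz}}\bigr)$ at $z_\alpha$. So $K(\alpha)=b_0(\alpha)/\alpha$ is analytic and positive on $[0,\infty)$, and \eqref{eq:saddle} equals
\begin{equation}\label{eq:main}
n^{-3/2}e^{n\phi(\alpha)}\bigl(rK(\alpha)+b_1(\alpha)+O(1/n)\bigr).
\end{equation}

\subsubsection{The case $\alpha_0=0$}
Fix a small $\delta>0$. Integrate over the circle $|x|=(1+\delta^2)/4$ and the two sides of the slit joining it to $1/4$. The function $1/(1-I)$ is analytic and bounded near $\Omega\times\{|q|\le q_c/2\}$. Hence the circle contributes $O((2/q_c)^r4^n(1+\delta^2)^{-n})$. For small $\alpha$ this is exponentially smaller than $4^n\le e^{n\phi(\alpha)}$.

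The slit becomes the segment $[-i\delta,i\delta]$ in the $z$-plane, where \eqref{eq:residue} applies. For the first term of \eqref{eq:residue}, shift the segment to pass through $z_\alpha$. The horizontal connecting pieces are exponentially negligible for small $\alpha$, since $\Phi(\pm i\delta,0)<\log4$. So this term contributes \eqref{eq:main}.

For the second term, use \eqref{eq:saddle} with $\alpha$ replaced by $0$ and $R$ by $E_r$. The contribution is $n^{-3/2}4^n(e_r+O(q_1^{-r}/n))$, where $e_r=O(q_1^{-r})$ does not depend on $n$. Now
\[
4^ne^{-n\phi(\alpha)}=q_c^re^{O(r^2/n)}=q_c^r\Bigl(1+O\bigl(r^2e^{O(\alpha r)}/n\bigr)\Bigr).
\]
As $q_c<q_1$, for small $\alpha$ the contribution equals $n^{-3/2}e^{n\phi(\alpha)}(e_rq_c^r+O(1/n))$. With
\[
k_r=r+\frac{b_1(0)+e_rq_c^r}{K(0)}
\]
we obtain
\[
s_n(321,r)=n^{-3/2}e^{n\phi(\alpha)}\Bigl(k_rK(\alpha)+O\bigl((r+1)/n\bigr)\Bigr).
\]
Direct sums with $r$ copies of $321$ show that $s_n(321,r)\ge C_{n-3r}$. Letting $n\to\infty$ with $r$ fixed gives $k_r>0$. Since $k_r-r$ converges exponentially fast, $k_r$ has order $r+1$, and \eqref{eq:linear} follows.

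\subsubsection{The case $\alpha_0>0$}
Integrate over $|x|=x(z_\alpha)$, and use \eqref{eq:residue} on a fixed short arc about the positive axis. Off this arc, compactness gives $F_r=O(q_2^{-r})$ for some $q_2>q_0$, provided $\alpha$ is close enough to $\alpha_0$. Since $r$ has order $n$, this part and the term $E_r$ are exponentially negligible. What remains is \eqref{eq:main}. As $k_r=r(1+O(1/n))$ here, this is \eqref{eq:linear}.\qed

\subsection{An entropy inequality}
From now on $\tau$ is either pattern, and we omit it from $\omega$, $\mathcal E$ and $\kappa$. We need Koml\'os's theorem \cite{komlos}: a bounded sequence in $L^1(0,1)$ has a subsequence whose Ces\`aro means converge almost everywhere to an integrable function.

\begin{lem}\label{lem:opt}
The supremum \eqref{eq:kappa} is attained by some $g$ with $\mathcal E(g)=1$. Let $m_1$ and $m_2$ be the marginal densities of $u$ and $v$ under the probability density
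\[
m(u,v)=\omega(u,v)\frac{1-v}vg(u)g(v)\qquad(0<u<v<1).
\]
Then, up to null sets, $m_1+m_2=2$ and $m_2$ is nondecreasing.
\end{lem}

\begin{proof}
By scaling, the problem is to minimize $\mathcal E(e^\psi)$ subject to $\int\psi=0$. The value at $\psi=0$ is finite. The kernel of $\mathcal E$ is at least $(v-u)(1-v)^2$. If the set $\{\psi>t\}$ has measure $\eps$, then taking $u$ in its first quarter and $v$ in its third gives $\mathcal E(e^\psi)\ge e^{2t}(\eps/4)^5$. So a minimizing sequence has uniformly integrable positive parts, and is bounded in $L^1$.

By Koml\'os's theorem and convexity, some minimizing sequence converges almost everywhere to an integrable $\psi$. Fatou's lemma shows that $\mathcal E(e^\psi)$ is at most the infimum and that $\int\psi\ge0$. Scaling forces $\int\psi=0$. So the optimum is attained and $0<\kappa<\infty$. Varying $\psi$ by bounded functions of mean zero gives $m_1+m_2=2$.

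It remains to show that $m_2/m_1$ is nondecreasing. For $\tau=321$,
\[
\frac{m_2(t)}{m_1(t)}=\int_0^t\frac{t-u}t\,g(u)\,du\Big/\int_t^1\frac{v-t}{1-t}\cdot\frac{1-v}v\,g(v)\,dv .
\]
The numerator increases with $t$ and the denominator decreases.

For $\tau=312$, put $A(t)=\int_0^tg$ and $B(t)=\int_t^1(1-v)^2v^{-1}g(v)\,dv$. These are finite on $(0,1)$, since $AB\le1$. We have $m_1=A'B$ and $m_2=-AB'$. The function $P=AB=\int_0^t(m_1-m_2)$ vanishes at $0$ and $1$. With
\[
\lambda=\log\frac{m_2}{m_1}=\log\frac{(1-t)^2A}{tB},\qquad P_*(t)=\frac{2t(1-t)}{1+t},
\]
we find $\lambda'=2/P-2/P_*$ and $P'=-2\tanh(\lambda/2)$. On a maximal interval where $P>P_*$, the function $\lambda$ would decrease, so $P$ would be convex. But $P_*$ is concave and agrees with $P$ at both ends of the interval, a contradiction. Hence $P\le P_*$ and $\lambda'\ge0$.
\end{proof}

Let $f\ge0$ be a step function on a grid in $[0,n]^2$, with integral $1$ along each horizontal and each vertical line. Put $H(f)=-\frac1n\iint f\log f$. Let $E(f)$ be the integral of $f(P_1)f(P_2)f(P_3)$ over the triples of points, ordered from left to right, which form the pattern $\tau$.

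\begin{lem}\label{lem:entropy}
We have $e^{H(f)-1}\le\kappa\sqrt{E(f)/n}$.
\end{lem}

\begin{proof}
By continuity we may assume $f>0$. Put
\[
U(x,y)=\int_y^nf(x,y')\,dy',\qquad V(x,y)=\int_0^xf(x',y)\,dx' .
\]
Under the probability density $f/n$, the pair $(x,U)$ is uniform on $[0,n]\times[0,1]$, and $V$ is uniform on $[0,1]$.

Fix the abscissa $x$ of $P_2$ and the ordinates $y_1>y_3$ of $P_1$ and $P_3$. Integrating out the other three coordinates gives
\[
V(x,y_1)\,\bigl(1-V(x,y_3)\bigr)\,\omega\bigl(U(x,y_1),U(x,y_3)\bigr).
\]
Now use $U$ in place of $y$ as the second coordinate. This gives
\[
\frac{E(f)}n=\int_0^n\frac{dx}n\iint_{u<v}\omega(u,v)\,\frac Vf(x,u)\,\frac{1-V}f(x,v)\,du\,dv .
\]
Apply Jensen's inequality with the probability measure $m(u,v)\,du\,dv\,dx/n$ from Lemma~\ref{lem:opt}. Using $m_1+m_2=2$, we get
\[
\log\frac{E(f)}n\ge\E\Bigl[m_1(U)\log\frac VU\Bigr]+\E\Bigl[m_2(U)\log\frac{1-V}{1-U}\Bigr]+2\,\E\log\frac U{f\,g(U)} .
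\]
The expectation of a product of two variables with given distributions is smallest when they are oppositely ordered. The variables $U$ and $V$ have the same distribution, $m_1$ is nonincreasing, and $m_2$ is nondecreasing. So the first two terms are nonnegative. The last term equals $2(H(f)-1-\log\kappa)$.
\end{proof}

\subsection{The case of superlinearly many occurrences}
Put $q=\exp(-1/(2w^2))$. We first prove that
\begin{equation}\label{eq:Z}
Z_n(q)=\bigl((\kappa+o(1))\,e^{-1/2}w\bigr)^n\qquad\text{if }w\to\infty\text{ and }w=o(n).
\end{equation}

\subsubsection{The upper bound}
Let $D=\lceil w^{6/5}\rceil$ and $s=\lceil w^{7/10}\rceil$. Let $Y_n$ be the part of $Z_n(q)$ coming from permutations in which every dot has $a\le D$. Such a permutation has at most $nD$ inversions, and so $\sum|\rho_i-i|\le2nD$.

Suppose first that $n=ks$. Cut the square into horizontal and vertical strips of width $s$, and let $N_{ij}$ count the dots in block $(i,j)$. Then $\sum|i-j|N_{ij}\le3kD$. The matrix $(N_{ij})$ is determined by its off-diagonal entries. With $\theta=D^{-1/2}$, the number of possible matrices is therefore at most
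\[
e^{3\theta kD}\prod_{j\ge1}(1-e^{-\theta j})^{-2k}=e^{O(k\sqrt D)} .
\]
Let $f=N_{ij}/s^2$ on block $(i,j)$. The number of permutations with a given matrix is
\[
\frac{s!^{2k}}{\prod N_{ij}!}\le(es)^{2k}e^{n(H(f)-1)} .
\]

We claim that $E(f)\le\occ(\rho)+O(nDs)$. Indeed, $E(f)$ is the sum, over ordered triples of dots with repetition allowed, of the probability that independent uniform points in their blocks are ordered from left to right and form $\tau$. Call two dots \emph{close} if they share a strip. Triples without a close pair contribute at most $\occ(\rho)$. In any other contributing triple, the third dot is close to, or forms an inversion with, a member of the close pair, because $\tau$ is indecomposable. There are $O(nD)$ pairs which are close or inverted, and hence $O(nDs)$ such triples. This proves the claim.

The maximum of $\sqrt t\,e^{-t/(2w^2)}$ over $t\ge0$ is $e^{-1/2}w$. Lemma~\ref{lem:entropy} now gives
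\[
Y_n^{1/n}\le\kappa e^{-1/2}w\,\exp O\Bigl(\frac{\sqrt D+\log s}s+\frac{Ds}{w^2}\Bigr)=:L,
\]
where $L=(\kappa+o(1))e^{-1/2}w$ depends only on $w$. Direct sums give $Y_n^s\le Y_{ns}$, so $Y_n\le L^n$ for every $n$.

In an arbitrary permutation, call a dot \emph{exceptional} if $a>D$. Let $S_j$ be the set of values which are not among $\rho_1,\dots,\rho_{j-1}$ and are smaller than more than $D$ of them. The $j$th dot is exceptional exactly when $\rho_j\in S_j$. In that case, let $t_j$ count the elements of $S_j$ below $\rho_j$ if $\tau=321$, and above $\rho_j$ if $\tau=312$. Then $\rho_j$ is the second entry of at least $Dt_j$ occurrences.

We can recover $\rho$, from left to right, from the rows and columns of the exceptional dots, the numbers $t_j$, and the pattern of the other dots. That pattern has $a\le D$ throughout. With $B=\sum_{t\ge0}q^{Dt}=O(w^{4/5})$, we get
\[
Z_n(q)\le\sum_j\binom nj^2B^jL^{n-j}\le\bigl(\sqrt B+\sqrt L\bigr)^{2n}.
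\]
Since $B=o(L)$, this is the upper bound in \eqref{eq:Z}.

\subsubsection{The lower bound}
For any random $\rho\in\SG_n$, Jensen's inequality gives
\begin{equation}\label{eq:gibbs}
\log Z_n(q)\ge\operatorname{Ent}(\rho)-\frac{\E\occ(\rho)}{2w^2},
\end{equation}
where $\operatorname{Ent}$ is the Shannon entropy. We use independent insertions, a discrete version of the insertion measures of \cite{kkrw}.

Fix $M>0$, and let $g$ be the minimum of $M$ and the optimal function of Lemma~\ref{lem:opt}. Then $\mathcal E(g)\le1$, and $\int\log g\to\log\kappa$ as $M\to\infty$. Let $X=\int_0^Ug$, with $U$ uniform on $(0,1)$. Its differential entropy is $\int\log g$. Its distribution function $\Gamma$ is continuous and satisfies $\Gamma(t)\ge\min(1,t/M)$.

Put $J=\lceil wM\rceil$. Choose the numbers $a_1,a_2,\dots$ of the successive dots independently. For $j\le J$, let $a_j$ be uniform on $\{0,\dots,j-1\}$. For $j>J$, let $a_j$ be distributed as $a=\lfloor wX\rfloor$. The entropy of $a$ is at least the differential entropy of $wX$. Hence
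\[
\operatorname{Ent}(\rho)\ge n\Bigl(\log w+\int\log g\Bigr)-O(w).
\]

To bound the number of occurrences, continue the insertions forever. Suppose that, at some time $j\ge J$, an entry has $k$ larger entries. The next entry is larger than it with probability $p_k=\Gamma((k+1)/w)$. So the expected number of smaller entries still to come is
\[
R_k=\sum_{i\ge k}\frac{1-p_i}{p_i}.
\]
The terms with $i\ge J$ vanish, and $\sum_kR_k=O(w^2)$. The expected number of occurrences whose second entry is in one of the first $J$ positions is thus at most $J\sum_{k<J}(J+R_k)=O(w^3)$.

For a given later position of the second entry, the expected number of occurrences is at most
\begin{align*}
\E[aR_a]&=\sum_i\frac{1-p_i}{p_i}\,\E[a;\,a\le i]&&\text{for }\tau=321,\\
\E\sum_{k<a}(R_k-R_a)&=\sum_i\frac{1-p_i}{p_i}\,(i+1)(1-p_i)&&\text{for }\tau=312.
\end{align*}
After division by $w^2$, these are bounded by Riemann sums, with bounded continuous integrands, for
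\[
\int_0^M\frac{1-\Gamma(t)}{\Gamma(t)}\,\E[X;\,X<t]\,dt\qquad\text{and}\qquad\int_0^M\frac{(1-\Gamma(t))^2}{\Gamma(t)}\,t\,dt .
\]
Substitute $t=\int_0^vg$. Then $\Gamma(t)=v$ and $\E[X;\,X<t]=\int_0^v(v-u)g(u)\,du$, so in each case the integral is $\mathcal E(g)$. Thus $\E\occ(\rho)\le(1+o(1))nw^2$. Inserting this in \eqref{eq:gibbs}, and finally letting $M\to\infty$, completes the proof of \eqref{eq:Z}.

\subsubsection{Reaching the prescribed number exactly}

\begin{lem}\label{lem:exact}
Let $n'=n-\lceil5\sqrt n\rceil$ and $k=\lfloor r^{1/3}\rfloor+1$. If $3k\le n'$, then
\[
s_n(\tau,r)\ge27^{-k}\sum_{j\le r}s_{n'}(\tau,j).
\]
\end{lem}

\begin{proof}
Take $\rho\in\SG_{n'}$ with at most $r$ occurrences. Divide its last $3k$ entries into the $k$ smallest, the $k$ middle and the $k$ largest. By exchanging adjacent entries of different classes, sort the classes into three blocks arranged like $\tau$. At the end there are at least $k^3>r$ occurrences, and each exchange alters the number by less than $n$. Stop just before it first exceeds $r$. The order within each class is unchanged, so each outcome comes from at most $3^{3k}$ permutations.

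Write the missing number of occurrences as $t\cdot t+t'\cdot1$, with $t<\sqrt n$ and $0\le t'\le2t$. For any $i,j\ge0$, some permutation of length $i+j+1$ has exactly $ij$ occurrences. Start with the $i$ largest values in increasing order, and continue with $j+1,1,2,\dots,j$ for $321$, or with $1,j+1,j,\dots,2$ for $312$. Two such direct summands, of total length at most $4\sqrt n+3\le5\sqrt n$, supply the missing occurrences. Pad with fixed points to reach length $n$.
\end{proof}

\subsubsection{All together}
Taking $w^2=r/n$ in $s_n(\tau,r)\le q^{-r}Z_n(q)$ gives the upper bound of Theorem~\ref{thm:super}.

For the lower bound, fix $\eps>0$ and take $w^2=r/((1+\eps)n')$. Choose $\rho\in\SG_{n'}$ with probability proportional to $q^{\occ(\rho)}$. Applying \eqref{eq:Z} at $w$ and at $w/\sqrt{1-\theta}$ gives, for each fixed $\theta<1$,
\[
\E\exp\frac{\theta\occ(\rho)}{2w^2}=(1-\theta)^{-n'/2}e^{o(n)} .
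\]
By Chernoff's bound, $\occ(\rho)$ lies between $(1-\eps)n'w^2$ and $(1+\eps)n'w^2=r$ with probability tending to $1$. Hence, for large $n$,
\[
\sum_{j\le r}s_{n'}(\tau,j)\ge\tfrac12Z_{n'}(q)\,e^{(1-\eps)n'/2}=\bigl((\kappa+o(1))e^{-\eps/2}w\bigr)^{n}.
\]
Here we used $w^{n-n'}=e^{o(n)}$. Since $r^{1/3}=o(n)$, Lemma~\ref{lem:exact} loses only another factor $e^{o(n)}$. Letting $\eps\to0$ proves Theorem~\ref{thm:super}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:all}]
(a) Given $\alpha_j\to\infty$, take $r_j=\lfloor\alpha_jn_j\rfloor$. By Theorem~\ref{thm:linear}, we can choose $n_j\ge\alpha_j$ so large that $n_j^{-1}\log s_{n_j}(321,r_j)-\phi(\alpha_j)\to0$. Theorem~\ref{thm:super} then gives the first assertion, and the two theorems together give the second.

(b) For $g(u)=1/(1-u)$ we have $\int\log g=1$ and
\[
\mathcal E_{321}(g)=\int_0^1\log t\,\log(1-t)\,dt=2-\frac{\pi^2}6 .
\]
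So $\kappa_{321}\ge e/\sqrt{2-\pi^2/6}>4.56$.

For $312$, use the probability density $\tilde m=2(1+\xi)$ on $u<v$, where $\xi=(1-2u)(1-2v)$. Its marginals add up to $2$, and direct integration gives $\iint\tilde m\log((1-v)^2/v)=-9/4$. With expectations taken over the unit square, $\E\xi^{2j}\le1/9$, so
\[
\iint\tilde m\log\tilde m=\log2+\sum_{j\ge1}\frac{\E\xi^{2j}}{2j(2j-1)}\le\frac{10}9\log2 .
\]
Jensen's inequality yields $\log\mathcal E_{312}(g)\ge2\int\log g-\frac94-\frac{10}9\log2$ for every $g$. Hence $\kappa_{312}\le2^{5/9}e^{9/8}<4.53$.
\end{proof}

\end{document}
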